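\documentclass[10pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{Unavoidable Induced Subgraphs of Large $k$-Connected Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ramsey's Theorem has a version for connected graphs and, by a theorem of Allred, Ding, and Oporowski, one for $2$-connected graphs.
We prove a version for every level of connectivity.
A sufficiently large $k$-connected graph, and more generally a graph with a sufficiently large $k$-connected set, has an induced subgraph that is a large complete graph, a graph resembling $K_{k,r}$, or a long ladder with $h$ hubs, $m$ rails, and $t$ return paths, where $h+m+t=k$.
Each of these graphs has a large $k$-connected set, and none of the outcomes can be omitted.
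We also show that the optimal bound in the theorem of Allred, Ding, and Oporowski is $2^{\Theta(r^2)}$.
\end{abstract}

\maketitle

\section{Introduction}

Graphs are finite and simple, and our notation follows Diestel~\cite{diestel}.
As in~\cite{ado}, a graph \emph{conduces} $H$ if one of its induced subgraphs is isomorphic to~$H$.
A vertex set is \emph{connected} if it is nonempty and induces a connected subgraph.
Two disjoint vertex sets \emph{touch} if an edge joins them, and are \emph{anticomplete} otherwise.
We write $N(A)$ for the set of vertices outside $A$ that have a neighbor in~$A$.

The subject begins with the following two results.

\begin{theorem}[Ramsey~\cite{ramsey}]\label{thm:ramsey}
For each $r\ge1$, there is a least integer $R(r)$ such that all graphs of order at least $R(r)$ conduce $K_r$ or $\overline{K_r}$.
\end{theorem}

\begin{theorem}[Proposition 9.4.1 of \cite{diestel}]\label{thm:conn}
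For each $r\ge1$, there is an integer $f_{\ref{thm:conn}}(r)$ such that all connected graphs of at least this order conduce $K_r$, $K_{1,r}$, or a path of order~$r$.
\end{theorem}

We state the $2$-connected case in terms that extend to more than two paths.
A \emph{linkage} in a graph is a set of disjoint paths, each directed from an \emph{initial} to a \emph{terminal} vertex.
We write $x<y$ if $x$ precedes $y$ on one of the paths.
An \emph{$m$-linkage from $A$ to $B$} has $m$ paths, with initial vertices in $A$ and terminal vertices in~$B$.
A \emph{rung} is an edge that joins two vertices of the linkage but lies on none of its paths.
A \emph{cross} consists of distinct paths $P_1,\dots,P_j$ of the linkage, where $j\ge1$, and vertices $x_a<y_a$ on each $P_a$, such that $x_1y_2,\dots,x_{j-1}y_j,x_jy_1$ are rungs.
It is \emph{degenerate} if each $x_ay_a$ is an edge of~$P_a$.
A linkage is \emph{clean} if all its crosses are degenerate; taking $j=1$ shows that its paths are then induced.
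The \emph{clean ladders} of \cite{ado} are the graphs of order at least three that are spanned by a clean linkage of two paths with adjacent initial vertices and adjacent terminal vertices.

Let $\Theta_{k,r}$ be the family of graphs whose vertex set is partitioned into $k$ vertices, called \emph{hubs}, and $r$ pairwise anticomplete sets, each minimal subject to being connected and containing a neighbor of every hub.
The hubs may be adjacent to one another.
Thus $\Theta_{2,r}$ consists of the subdivisions of $K_{2,r}$, with or without an edge between the hubs.

\begin{theorem}[Allred, Ding, and Oporowski~\cite{ado}]\label{thm:ado}
For each $r\ge3$, there is a least integer $f_{\ref{thm:ado}}(r)\ge 3$ such that all $2$-connected graphs of at least this order conduce $K_r$, a member of $\Theta_{2,r}$, or a clean ladder of order at least~$r$.
\end{theorem}

This theorem has since been extended to infinite graphs~\cite{adoinf}, to $2$-edge-connected graphs~\cite{ae}, and to connected regular matroids~\cite{ge}.
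Higher connectivity has been treated for other containment relations.
Oporowski, Oxley, and Thomas~\cite{oot} found the unavoidable topological minors of $3$-connected and internally $4$-connected graphs, and parallel minors are treated in~\cite{cdov}.
Geelen and Joeris~\cite{gj} found the unavoidable minors of graphs with a large $k$-connected set, for every~$k$.
Here a set $X$ of at least $k$ vertices is \emph{$k$-connected} in $G$ if $G$ has a $|Y|$-linkage from $Y$ to $Y'$ whenever $Y,Y'\subseteq X$ and $|Y|=|Y'|\le k$.
The vertex set of a $k$-connected graph is such a set.
For induced subgraphs, we know of no earlier analogue of Theorem~\ref{thm:ado} with $k\ge3$; see also the account in~\cite{ae}.
Our aim is to give one for all~$k$.

For $k\ge3$, it is not useful to require the unavoidable graphs to be $k$-connected.
A $k$-regular $k$-connected graph has no proper $k$-connected induced subgraph, so all large graphs of this kind would have to be listed.
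We require instead that the unavoidable graphs have large $k$-connected sets.

One more family is needed.
A \emph{transversal} of a linkage consists of one vertex from each path.
Let $h\ge0$, $m\ge1$, and $0\le t\le m$.
A \emph{clean $(h,m,t)$-ladder of length $r$} is a graph $H$ that satisfies (L5) and whose vertices all lie in the parts (L1)--(L4).
\begin{enumerate}[label=(L\arabic*)]
\item There is a set $Z$ of $h$ vertices, the \emph{hubs}.
\item There is a clean linkage of $m$ paths in $H-Z$, the \emph{rails}.
It has disjoint transversals $S_0,\dots,S_r$ that occur in this order on every rail, where $S_0$ consists of the initial vertices and $S_r$ of the terminal vertices.
The \emph{$i$th segment} of a rail runs from $S_{i-1}$ up to, but not including, $S_i$.
\item For each $i\in\{1,\dots,r\}$, there are $m+h-1$ paths, the \emph{$i$th links}.
Of these, $m-1$ join the $i$th segments to one another in the pattern of a tree, and the other $h$ join the hubs, one each, to $i$th segments.
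The interiors of all links are pairwise anticomplete induced paths, possibly empty, that avoid the hubs and rails.
Only the two ends of such an interior have neighbors on the rails, and the neighbors of either end on any one rail lie among three consecutive vertices.
\item There is a clean $t$-linkage from $S_r$ to $S_0$.
Its paths are the \emph{returns}, and their interiors avoid the hubs, rails, and links.
\item Let the \emph{$i$th panel} consist of the $i$th segments, the interiors of the $i$th links, and~$S_i$.
Every edge of $H-Z$ has both ends in one panel or both ends on the returns.
\end{enumerate}
The hubs may have further neighbors, as the apex of a fan does.
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $k\ge1$ and $r\ge3$.
There is an integer $f_{\ref{thm:main}}(k,r)$ such that every graph with a $k$-connected set of at least this size, and in particular every $k$-connected graph of at least this order, conduces $K_r$, a member of $\Theta_{k,r}$, or a clean $(h,m,t)$-ladder of length $r$ with $h+m+t=k$.
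\end{theorem}

For $k=3$, there are five types of ladder.
They resemble a double fan $(2,1,0)$, a wheel $(1,1,1)$, a two-rail ladder with a hub $(1,2,0)$, a two-rail ladder whose ends are joined by a path $(0,2,1)$, and a three-rail ladder $(0,3,0)$.
The case $k=2$ implies Theorem~\ref{thm:ado}; see Remark~\ref{rem:k2}.

The next theorem shows that the list characterizes the hereditary classes with arbitrarily large $k$-connected sets, and that it has no superfluous outcome.

\begin{theorem}\label{thm:sharp}
Let $k\ge1$ and $r\ge\max\{k,3\}$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every graph listed in Theorem~\ref{thm:main} has a $k$-connected set of size~$r$.
\item Every listed graph other than $K_r$ has pathwidth less than~$4k$.
\item Suppose $r\ge3k+11$, and regard $K_r$, $\Theta_{k,r}$, and each type $(h,m,t)$ as separate outcomes.
For each outcome, there are arbitrarily large $k$-connected graphs in which no other outcome occurs.
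\end{enumerate}
\end{theorem}

For $2$-connected graphs, we also determine the optimal bound up to a constant factor in the exponent.

\begin{theorem}\label{thm:bound}
For $r\ge12$, we have $2^{(r-11)^2/32}<f_{\ref{thm:ado}}(r)\le(9r^7R(r))^r$.
Consequently, $f_{\ref{thm:ado}}(r)=2^{\Theta(r^2)}$.
\end{theorem}

We do not determine the constant in this exponent.
The bound that our proof gives for $f_{\ref{thm:main}}(k,r)$ is an iterated exponential, and we do not claim that it is close to optimal.

The proof of Theorem~\ref{thm:main} grows a structure called a necklace.
Necklaces, the three parameters $h,m,t$, and the plan of increasing them one at a time are due to Geelen and Joeris~\cite{gj}.
Their necklaces are subgraphs, and the host graph may have arbitrary further edges between the beads.
Our work lies in excluding those edges.
Section~\ref{sec:neck} shows how to add a hub or a rail without creating them.
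Section~\ref{sec:grow} shows that a necklace can be enlarged unless a long part of it can be isolated from the rest of the graph.
Section~\ref{sec:clean} finds the returns and extracts a clean ladder.
Sections~\ref{sec:main}, \ref{sec:sharp}, and~\ref{sec:bound} prove Theorems~\ref{thm:main}, \ref{thm:sharp}, and~\ref{thm:bound}.

\section{Chains and Necklaces}\label{sec:neck}

In this section, we prove that a connected set with many attachments to a necklace supplies a new hub or a new rail.
Throughout, $k\ge1$, $r\ge3$, and $n,p\ge2$ are integers.

Call $G$ \emph{$(k,r)$-sparse} if it conduces neither $K_r$ nor a member of $\Theta_{k,r}$.
In such a graph, there are no $k$ vertices that all have neighbors in each of $r$ pairwise anticomplete connected sets avoiding them, since those sets could be shrunk to minimal ones.

A \emph{chain} of \emph{length} $N$ is a sequence $(B_1,\dots,B_N)$ of disjoint connected sets, the \emph{beads}, such that $B_i$ and $B_j$ are anticomplete whenever $|i-j|\ge2$.
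For an interval $I$ of indices, let $B[I]=\bigcup_{i\in I}B_i$.
The chain is an \emph{$m$-chain} if the subgraph induced by its beads has an $m$-linkage from $B_1$ to~$B_N$.
An \emph{$(h,m)$-necklace} $(Z;B_1,\dots,B_N)$ consists of an $m$-chain and a set $Z$ of $h$ further vertices, the \emph{hubs}, each with a neighbor in every bead.
Given a set $X\subseteq V(G)$, which will be fixed, the necklace is \emph{rooted} if every bead meets~$X$.

If $m\ge1$, then consecutive beads touch.
In this case, a \emph{coarsening} is obtained by dividing some interval of indices into intervals $I_1<\dots<I_n$ and taking the beads $B[I_1],\dots,B[I_n]$.
If $m=0$, then a coarsening is obtained by taking a subsequence of the beads.
Either way, the result is an $(h,m)$-necklace, and it is rooted if the original is.
For any $j_1<\dots<j_n$, there is a coarsening whose $a$th bead contains $B_{j_a}$ for each~$a$.

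The first lemma is a weak form of results of Davies~\cite{davies} and of Abrishami, Alecu, Chudnovsky, Hajebi, and Spirkl~\cite{aachs}.
We include a proof.

\begin{lemma}\label{lem:marked}
There is an integer $f_{\ref{lem:marked}}(r,p)$ such that if $G$ is connected, $G$ does not conduce $K_r$, and $M\subseteq V(G)$ has at least this size, then $G$ has $p$ connected sets, each meeting $M$, such that either
\begin{enumerate}[label=\textup{(\roman*)}]
\item they are pairwise anticomplete, and some vertex outside them has a neighbor in each; or
\item they form a $1$-chain.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Delta=f_{\ref{thm:conn}}(\max\{r,2p+1\})$ and $f_{\ref{lem:marked}}(r,p)=(\Delta+1)^p$.
We may assume that no proper connected subset of $V(G)$ contains~$M$.
Fix a vertex $\rho$.
For each vertex $v$, let $D_v$ be the set of vertices $w$ such that every $\rho w$-path contains~$v$.
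For $v\ne\rho$, this set consists of $v$ and the components of $G-v$ that avoid~$\rho$.
So $D_v$ and its complement are connected, and every edge leaving $D_v$ is incident with~$v$.
By minimality, $D_v$ meets~$M$.

Any two of these sets are nested or disjoint.
They therefore order $V(G)$ as a tree rooted at $\rho$, in which $D_v$ consists of $v$ and its descendants.
A path with both ends outside $D_c\setminus\{c\}$ never enters that set, so each vertex and its children form a connected set.
If $u'$ is a descendant of $u$, then $D_u\setminus D_{u'}$ is connected, since each of its vertices is reached from $\rho$ through $u$ by a path avoiding~$u'$.

Suppose some $v$ has at least $\Delta$ children.
By Theorem~\ref{thm:conn}, the set consisting of $v$ and its children contains either $p$ pairwise nonadjacent children with a common neighbor, or an induced path of $p$ children.
For distinct children $c$ and $c'$, the only possible edge between $D_c$ and $D_{c'}$ is~$cc'$.
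So the corresponding sets $D_c$ satisfy (i) or~(ii).

Otherwise, descend from $\rho$ to a leaf, always moving to a child $c$ that maximizes $|D_c\cap M|$.
This number falls by a factor of at most $\Delta+1$ at each step and ends at~$1$.
So it takes strictly decreasing values at some vertices $u_0,\dots,u_p$ of the descent.
The sets $D_{u_{i-1}}\setminus D_{u_i}$ are connected and meet $M$, and their union is connected.
As $N(D_{u_{i+1}})\subseteq D_{u_i}$, they form a $1$-chain.
\end{proof}

The next lemma confines the neighbors of outside vertices to single beads.

\begin{lemma}\label{lem:private}
There is an integer $f_{\ref{lem:private}}(k,r,p)$ with the following property.
Let $(B_1,\dots,B_N)$ be a $1$-chain in a $(k,r)$-sparse graph, and let $J$ be a set of at least $f_{\ref{lem:private}}(k,r,p)$ indices.
Let $x_j$, for $j\in J$, be distinct vertices outside the chain such that $x_j$ has a neighbor in~$B_j$.
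Then there are $j_1<\dots<j_p$ in $J$ and a coarsening $(B'_1,\dots,B'_p)$ such that $x_{j_a}$ has a neighbor in $B'_b$ if and only if $a=b$.
\end{lemma}

\begin{proof}
Let $c_r=k$ and $c_s=p(2c_{s+1}+3)$ for $0\le s<r$, and let $f_{\ref{lem:private}}(k,r,p)=c_0$.
Suppose the conclusion fails.
For $s=0,\dots,r$, we construct an interval $I$, a set $J'\subseteq J\cap I$ of size at least $c_s$, and $s$ pairwise anticomplete connected subsets of the chain.
Each subset will be anticomplete to $B[I]$ and contain a neighbor of $x_j$ for every $j\in J'$.
The case $s=0$ is trivial, and the case $s=r$ contradicts sparseness.

Assume the construction is done for some $s<r$.
For $j\in J'$, let the \emph{span} of $j$ be the smallest interval containing every $i\in I$ such that $x_j$ has a neighbor in~$B_i$.
It contains~$j$.
If $p$ spans are pairwise disjoint, then dividing $I$ into $p$ intervals, each containing one of them, gives the required coarsening.
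Hence some $p-1$ indices meet all the spans, and so some index $i$ lies in at least $2c_{s+1}+3$ spans.
By symmetry, we may assume that $c_{s+1}$ of these are spans of indices $j\ge i+2$.
For each such $j$, the vertex $x_j$ has a neighbor in the connected set $B[I\cap[1,i]]$.
Add this set to the collection, keep only these indices in $J'$, and replace $I$ by $I\cap[i+2,N]$.
\end{proof}

\begin{lemma}\label{lem:attach}
There is an integer $f_{\ref{lem:attach}}(k,r,n)$ with the following property.
Let $(Z;B_1,\dots,B_N)$ be a rooted $(h,m)$-necklace of at least this length in a $(k,r)$-sparse graph~$G$.
Let $D$ be a connected set that avoids $Z$ and is anticomplete to every bead.
Let $x_1,\dots,x_N$ be distinct, pairwise nonadjacent vertices outside $D$ and the necklace, such that $x_j$ has a neighbor in $D$ and in $B_j$, but in no other bead.
Then $G$ has a rooted $(h+1,m)$- or $(h,m+1)$-necklace of length~$n$.
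\end{lemma}

\begin{proof}
It suffices to find $j_1<\dots<j_n$ and connected sets $L_1,\dots,L_n$, with $x_{j_a}\in L_a\subseteq D\cup\{x_{j_a}\}$, such that either
\begin{enumerate}[label=(\alph*)]
\item they are pairwise anticomplete, and some $z\in D$ outside them has a neighbor in each; or
\item $(L_1,\dots,L_n)$ is a $1$-chain.
\end{enumerate}
Indeed, take a coarsening with beads $B'_a\supseteq B_{j_a}$.
Since $L_a$ touches $B'_b$ exactly when $a=b$, the sets $B'_a\cup L_a$ form a chain.
In case~(a), the vertex $z$ is a new hub.
In case~(b), the linkage gains a path through $L_1\cup\dots\cup L_n$.

If a vertex of $D$ is adjacent to $n$ of the $x_j$, then (a) holds with singletons.
Otherwise, assigning to each $x_j$ a neighbor in $D$ yields a set $M\subseteq D$ of size at least~$N/n$.
Let $p$ be large in terms of $k$, $r$, and $n$, and let $f_{\ref{lem:attach}}(k,r,n)=nf_{\ref{lem:marked}}(r,p)$.
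Lemma~\ref{lem:marked}, applied to $G[D]$ and $M$, gives sets $D_1,\dots,D_p$.
There are distinct vertices $y_1,\dots,y_p$ among the $x_j$ such that $y_a$ has a neighbor in~$D_a$.

Suppose outcome (i) of that lemma holds.
Color each pair $a<b$ according to whether $y_a$ has a neighbor in $D_b$ and whether $y_b$ has a neighbor in~$D_a$.
Ramsey's Theorem for four colors gives a homogeneous set of size $\max\{n,k+r\}$.
If the first adjacency occurs on this set, then its first $k$ vertices $y_a$ and its last $r$ sets $D_b$ contradict sparseness.
The second adjacency is excluded symmetrically.
So $n$ of the sets $D_a\cup\{y_a\}$, suitably ordered, satisfy~(a).

Suppose outcome (ii) holds.
By Lemma~\ref{lem:private}, we may pass to a coarsening of $(D_1,\dots,D_p)$ of length $n^2$, and to $n^2$ of the $y_a$, so that each has neighbors in its own bead only.
By the Erd\H{o}s--Szekeres theorem~\cite{es}, the indices of some $n$ of these vertices in the list $x_1,\dots,x_N$ are monotone along this chain.
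Coarsen again so that their beads lie in $n$ different new beads, and add each of these vertices to its new bead.
The resulting chain or its reverse satisfies~(b).
\end{proof}

\section{From a $k$-Connected Set to a Necklace}\label{sec:grow}

We now try to increase $h+m$, at the cost of shortening the necklace.
When $m=0$ and $h<k$, this is always possible.

\begin{lemma}\label{lem:zero}
There is an integer $f_{\ref{lem:zero}}(k,r,n)$ with the following property.
If $X$ is a $k$-connected set in a $(k,r)$-sparse graph $G$, and $G$ has a rooted $(h,0)$-necklace of at least this length with $h<k$, then $G$ has a rooted $(h+1,0)$- or $(h,1)$-necklace of length~$n$.
\end{lemma}

\begin{proof}
Let $p=\max\{n,f_{\ref{lem:attach}}(k,r,n)\}$ and $f_{\ref{lem:zero}}(k,r,n)=6\max\{k,f_{\ref{lem:marked}}(r+1,p)\}$.
Let $Z$ be the set of hubs, and discard every second bead, so that the remaining beads are pairwise anticomplete.
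Some component of $G-Z$ contains at least a third of them.
Otherwise the components could be divided into two classes, each containing at least a third, and $Z$ would separate two $k$-element subsets of~$X$.

In this component, contract each bead to a vertex, and let $M$ be the set of contracted vertices.
As $M$ is independent, the resulting graph has no~$K_{r+1}$.
Apply Lemma~\ref{lem:marked} and undo the contractions, to obtain connected sets $L_1,\dots,L_p$, each containing a bead.
In outcome~(ii), they are the beads of a rooted $(h,1)$-necklace.
In outcome~(i), if the common neighbor is not in $M$, they are the beads of a rooted $(h+1,0)$-necklace.

In the remaining case, the $L_j$ are pairwise anticomplete and all touch one further bead~$D$.
In $G[L_j]$, choose a bead and a shortest path from it to $N(D)$, ending at~$x_j$.
The bead is anticomplete to $D$, so it does not contain~$x_j$.
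Let $B_j$ be the union of the bead and the path, with $x_j$ removed.
Then Lemma~\ref{lem:attach} applies to $(Z;B_1,\dots,B_p)$, the set $D$, and the vertices $x_1,\dots,x_p$.
\end{proof}

A necklace is \emph{isolated} if no bead other than the first and the last has a neighbor outside the necklace.
The nested-interval argument that ends the next proof follows the treatment of long jumps in~\cite{gj}.

\begin{lemma}\label{lem:isolate}
For each $\ell\ge3$, there is an integer $f_{\ref{lem:isolate}}(k,r,n,\ell)$ with the following property.
If a $(k,r)$-sparse graph $G$ has a rooted $(h,m)$-necklace of at least this length with $m\ge1$, then $G$ has a rooted $(h+1,m)$- or $(h,m+1)$-necklace of length $n$, or an isolated rooted $(h,m)$-necklace of length~$\ell$.
\end{lemma}

\begin{proof}
Let
\[
q=nR\bigl(\max\{r,f_{\ref{lem:private}}(k,r,f_{\ref{lem:attach}}(k,r,n))\}\bigr),\qquad c=(q+1)^4,\qquad N=f_{\ref{lem:isolate}}(k,r,n,\ell)=(\ell+2)^{c+1}.
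\]
Let $(Z;B_1,\dots,B_N)$ be a rooted $(h,m)$-necklace, and suppose that $G$ has no rooted $(h+1,m)$- or $(h,m+1)$-necklace of length~$n$.
We work in $G'=G-Z$, and take neighborhoods and distances there.

\smallskip
\noindent\textbf{Claim 1.}
\emph{If $I$ is an interval and $D$ is a connected set anticomplete to $B[I]$, then $B_i$ touches $N(D)$ for at most $q$ indices $i\in I$.}
\smallskip

Suppose not, and for each such $i$ choose $x_i\in N(D)$ with a neighbor in~$B_i$.
These vertices lie outside~$B[I]$.
No vertex is chosen $n$ times, since it would be a new hub for a coarsening of length~$n$.
So at least $q/n$ of them are distinct.
Pass to pairwise nonadjacent ones by Theorem~\ref{thm:ramsey}, and apply Lemma~\ref{lem:private} to the beads indexed by~$I$.
The resulting coarsening and vertices satisfy the hypotheses of Lemma~\ref{lem:attach}, a contradiction.
This proves Claim~1.

Let $W$ be the union of the beads, and let $G_0$ be the component of $G'$ containing~$W$.
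For each vertex of $G_0-W$, choose as its \emph{parent} a neighbor that is closer to~$W$.
Let $A_i$ consist of $B_i$ and the vertices whose sequence of successive parents ends in~$B_i$.
The sets $A_i$ are connected and partition~$V(G_0)$.
Let $\Gamma$ be the graph on $\{1,\dots,N\}$ in which $ij$ is an edge when $A_i$ touches~$A_j$.

\smallskip
\noindent\textbf{Claim 2.}
\emph{For $1\le z<N$, at most $c$ edges $ij$ of $\Gamma$ satisfy $i\le z<j$.}
\smallskip

By symmetry, it suffices to show that at most $(q+1)^2$ indices $i\le z$ have a neighbor $j>z$ in~$\Gamma$.
Let $D_0=B_{z+1}\cup\dots\cup B_N$.
By Claim~1, the bead $B_i$ touches $N(D_0)$ for at most $q$ indices $i<z$.
Removing these indices from $[1,z-1]$ leaves at most $q+1$ intervals.
Let $I$ be one of them.
Then $D_0\cup N(D_0)$ lies in a single component $D$ of $G'-B[I]-N(B[I])$.
For $j>z$, every vertex of $A_j$ either lies in $D_0\cup N(D_0)$ or has distance at least two from~$W$.
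Since $A_j$ is connected, it follows that $A_j\subseteq D$.

Now let $i\in I$ have a neighbor $j>z$ in~$\Gamma$.
Some $u\in A_i$ has a neighbor in $D$, and so $u\notin B_i$.
Follow parents from $u$, and let $y$ be the last vertex before~$B_i$.
The vertices preceding $y$ have distance at least two from $W$, and so lie in~$D$.
Hence $y\in N(D)$, and $B_i$ touches~$N(D)$.
By Claim~1, this happens for at most $q$ indices $i\in I$.
Counting also the removed indices and $z$, we obtain at most $q(q+1)+q+1=(q+1)^2$ indices.
This proves Claim~2.

Say that an edge of $\Gamma$ \emph{passes over} an interval if its ends lie outside the interval, on opposite sides.
Choose the least $s\ge0$ such that at least $c+1-s$ edges pass over some interval $J$ of $(\ell+2)^s$ indices.
The value $s=c+1$ qualifies, and Claim~2 shows that $s\ge1$.
Let $d=(\ell+2)^{s-1}$, and divide $J$ into intervals $J_0<\dots<J_{\ell+1}$ of $d$ indices each.

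Suppose an edge $ij$ of $\Gamma$ has $i\in J_1\cup\dots\cup J_\ell$ and $|i-j|>d$.
The $d$ indices next to $i$ on the side of $j$ form a subinterval of~$J$.
The edge $ij$ passes over this subinterval but not over $J$, contradicting the choice of~$s$.
So there is no such edge, and $(Z;A[J_1],\dots,A[J_\ell])$ is an isolated rooted $(h,m)$-necklace.
\end{proof}

\section{From a Necklace to a Clean Ladder}\label{sec:clean}

In this section, we extract the rails, links, and returns.
Crosses are removed by the following observation, which Allred and Ellingham~\cite{ae} used for two paths.

\begin{remark}\label{rem:min}
An $m$-linkage from $A$ to $B$ with the fewest vertices is clean, and the interiors of its paths avoid $A\cup B$.
\end{remark}

Indeed, given a cross, follow each $P_a$ as far as $x_a$, take the rung to $y_{a+1}$, and continue along $P_{a+1}$, with indices modulo~$j$.
This gives a linkage from $A$ to $B$ that omits all vertices strictly between $x_a$ and~$y_a$.
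The second assertion follows by truncating paths.

\begin{lemma}\label{lem:clean}
Let $m\ge1$ and $N\ge(2r(m+h)+2)(m+1)$.
Let $Z,U_0,\dots,U_{N+1}$ be disjoint vertex sets of a graph $G$, and let $U=\bigcup_iU_i$.
Suppose that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $(Z;U_1,\dots,U_N)$ is an $(h,m)$-necklace, and $U_i$ is anticomplete to $U_j$ for all $i,j\in\{0,\dots,N+1\}$ with $|i-j|\ge2$;
\item $G[U]$ has an $m$-linkage from $S$ to $T$, where $S\subseteq U_0$ and $T\subseteq U_{N+1}$ have size $m$; and
\item $G[O\cup S\cup T]$ has a $t$-linkage from $T$ to $S$, where $O$ is disjoint from $Z\cup U$ and anticomplete to $U\setminus(S\cup T)$.
\end{enumerate}
Then $G$ conduces a clean $(h,m,t)$-ladder of length~$r$.
\end{lemma}

\begin{proof}
We first create small separators, which force the rails to advance along the necklace.
Let $n=r(m+h)$, let $w_i=(2i+1)(m+1)$ for $0\le i\le n$, and let $c_i=2i(m+1)$ for $1\le i\le n$.
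Starting from $G[U]$, delete vertices of $U_{w_0}\cup\dots\cup U_{w_n}$ for as long as this leaves an $m$-linkage from $S$ to~$T$.
Call the resulting graph $F$, and let $\mathcal P$ be such a linkage in $F$ with the fewest vertices.
Every path of $\mathcal P$ meets every~$U_j$.
Choose $v_i\in U_{w_i}$ on~$\mathcal P$.
Since $v_i$ cannot be deleted, Menger's Theorem gives a set $K_i$ of at most $m$ vertices that contains $v_i$ and separates $S$ from $T$ in~$F$.
This set is a transversal of~$\mathcal P$.

Some $U_a$ with $w_i-m\le a<w_i$ avoids $K_i$, and no vertex of this connected set was deleted.
The path through $v_i$ meets $U_a$ before $v_i$, so $U_a$ is joined to $S$ in $F-K_i$.
Hence no path of $\mathcal P$ meets $U_a$ after~$K_i$.
It follows that the part of each path from $K_i$ onward lies in sets $U_j$ with $j>w_i-m$.
Symmetrically, the part up to and including $K_i$ lies in sets $U_j$ with $j<w_i+m$.
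Therefore $S,K_0,\dots,K_n,T$ are disjoint and occur in this order on every path, and every path meets $U_{c_i}$ only strictly between $K_{i-1}$ and~$K_i$.

For $1\le i\le n$, let the \emph{cell} $C_i$ consist of $U_{c_i}$ and the subpaths of $\mathcal P$ from $K_{i-1}$ to~$K_i$.
This set is connected.
Let the cells $C_0$ and $C_{n+1}$ consist of the subpaths from $S$ to $K_0$ and from $K_n$ to~$T$.
In $F-K_i$, every vertex of $(C_0\cup\dots\cup C_i)\setminus K_i$ is joined to $S$, and every vertex of $(C_{i+1}\cup\dots\cup C_{n+1})\setminus K_i$ is joined to~$T$.
Consequently,
\begin{equation}\label{eq:cell}
\text{every edge of $G$ with both ends in $C_0\cup\dots\cup C_{n+1}$ has both ends in one cell.}
\end{equation}

Next we choose the links.
Divide $C_1,\dots,C_n$ into $r$ consecutive batches of $m+h$ cells, and treat each batch as follows.
Start with a set $\mathcal A$ consisting of one path of~$\mathcal P$.
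In each of the first $m-1$ cells of the batch, take a shortest path within the cell from a member of $\mathcal A$ to a member of $\mathcal P\setminus\mathcal A$, and add the latter to~$\mathcal A$.
Assign the next $h$ cells to the hubs.
If $C_i$ is assigned to $z$, take a shortest path in $G[C_i\cup\{z\}]$ from $z$ to~$\mathcal P$.
The last cell of the batch receives no link.

The interior of each link is an induced path that avoids $\mathcal P$ and meets only one cell.
By \eqref{eq:cell}, these interiors are pairwise anticomplete, and all their neighbors on $\mathcal P$ lie in their own cells.
As the links are shortest, only the ends of an interior have neighbors on~$\mathcal P$.
By the minimality of $\mathcal P$, the neighbors of such an end on one path lie among three consecutive vertices.

Finally, let the returns form a linkage as in (c) with the fewest vertices.
Obtain the rails from $\mathcal P$ by deleting the vertices of $S\cup T$ that are not on returns.
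Both linkages are clean by Remark~\ref{rem:min}.
Let $S_0$ and $S_r$ be the sets of initial and terminal vertices of the rails, and let $S_j=K_{j(m+h)}$ for $0<j<r$.
Since the last cell of each batch has no link, the links of the $j$th batch meet the rails in their $j$th segments.
So the subgraph induced by the hubs, rails, links, and returns satisfies (L1)--(L4).
It satisfies (L5) by \eqref{eq:cell} and~(c).
\end{proof}

If an isolated necklace cannot gain a rail, then the missing connectivity must pass around it.
This supplies the returns.

\begin{lemma}\label{lem:close}
Let $X$ be a $k$-connected set in $G$, and let $m\ge1$, $h+m<k$, and $n\ge(2rk+2)(k+1)$.
Suppose $G$ has an isolated rooted $(h,m)$-necklace of length $5n+2$, but no rooted $(h,m+1)$-necklace of length~$n$.
Then $t=k-h-m$ is at most $m$, and $G$ conduces a clean $(h,m,t)$-ladder of length~$r$.
\end{lemma}

\begin{proof}
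Let the isolated necklace be $(Z;A_0,\dots,A_{5n+1})$, and let $A$ be the union of its beads.
Divide $A_1,\dots,A_{5n}$ into five consecutive runs of $n$ beads, with unions $V_1,\dots,V_5$.
No run is an $(m+1)$-chain.
By Menger's Theorem, each $V_j$ therefore has a subset of at most $m$ vertices that meets every path in $G[A]$ from a bead before $V_j$ to a bead after~$V_j$.
Let $S$, $S'$, and $T$ be such subsets of $V_1$, $V_3$, and $V_5$, respectively.

Let $C$ be the vertex set of the component of $G-(Z\cup S\cup T)$ that contains $V_2\cup V_3\cup V_4$.
Since the necklace is isolated, a path in $G-Z$ can leave $V_1\cup\dots\cup V_5$ only by entering $A_0$ or~$A_{5n+1}$.
So $C\subseteq V_1\cup\dots\cup V_5$.
Take an $m$-linkage in $G[A]$ from $A_0$ to~$A_{5n+1}$.
Each of its paths has exactly one vertex in $S$ and one in $T$, meets $C$, and has both ends outside~$C$.
Hence $|S|=|T|=m$, and $G[C\cup S\cup T]$ has an $m$-linkage from $S$ to~$T$.

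Let $O=V(G)\setminus(Z\cup C\cup S\cup T)$, which is anticomplete to~$C$.
Suppose a set $S''$ of fewer than $t$ vertices separates $S$ from $T$ in $G[O\cup S\cup T]$.
Then $|Z\cup S'\cup S''|<k$.
As each of $V_2$ and $V_4$ contains $k$ vertices of $X$, some path from $V_2$ to $V_4$ avoids $Z\cup S'\cup S''$.
Cut this path at its vertices in $S\cup T$.
One of the resulting subpaths has one end in $V_1\cup V_2$ and the other in $V_4\cup V_5$.
It lies in $C\cup S\cup T$ or in $O\cup S\cup T$.
In the first case, it meets~$S'$.
In the second, it joins $S$ to $T$, and so meets~$S''$.
Both are impossible.

Thus $G[O\cup S\cup T]$ has a $t$-linkage from $T$ to $S$, and in particular $t\le m$.
Apply Lemma~\ref{lem:clean} with $U_0=(C\cap V_1)\cup S$, with $U_1,\dots,U_{3n}$ the beads in $V_2\cup V_3\cup V_4$, and with $U_{3n+1}=(C\cap V_5)\cup T$.
\end{proof}

\section{Proving Main Theorem~\ref{thm:main}}\label{sec:main}

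It remains to choose a necklace for which $h+m$ is as large as possible.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n_k=(2rk+2)(k+1)+2$.
For $j=k-1,\dots,0$, let
\[
n_j=\max\{n_{j+1},\ f_{\ref{lem:zero}}(k,r,n_{j+1}),\ f_{\ref{lem:isolate}}(k,r,n_{j+1},5n_{j+1}+2)\},
\]
and let $f_{\ref{thm:main}}(k,r)=R(n_0)$.
Let $X$ be a $k$-connected set of at least this size in~$G$.
We may assume that $G$ is $(k,r)$-sparse.
Then $X$ contains $n_0$ pairwise nonadjacent vertices, which form a rooted $(0,0)$-necklace.
Choose the largest $j\le k$ such that $G$ has a rooted $(h,m)$-necklace of length $n_j$ with $h+m=j$.

Suppose $j=k$.
Then $m\ge1$, since otherwise the hubs and every second bead contradict sparseness.
Apply Lemma~\ref{lem:clean} with $t=0$ and $O=\emptyset$, taking the first and last beads as $U_0$ and $U_{N+1}$, and the ends of the linkage as $S$ and~$T$.

Suppose $j<k$.
By the choice of $j$ and Lemma~\ref{lem:zero}, we have $m\ge1$.
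By the choice of $j$ and Lemma~\ref{lem:isolate}, there is an isolated rooted $(h,m)$-necklace of length $5n_{j+1}+2$.
Lemma~\ref{lem:close}, with $n=n_{j+1}$, now gives the required ladder.
\end{proof}

\section{Properties of the Unavoidable Graphs}\label{sec:sharp}

In this section, we prove Theorem~\ref{thm:sharp}.
In a clean $(h,m,t)$-ladder of length $r$, let $B_i$ be the $i$th panel with $S_i$ removed.
Then $(Z;B_1,\dots,B_r)$ is an $(h,m)$-necklace.
For $i<j$, there are $h+m+t$ paths between $B_i$ and $B_j$ that are disjoint outside $B_i\cup B_j$.
Of these, $h$ pass through the hubs and $m$ run along the rails.
The other $t$ run from $B_j$ along a rail to $S_r$, then along a return, and then along a rail to~$B_i$.
We call these the \emph{standard paths}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\textup{(i)}]
The argument is the one given for wheels in~\cite{gj}.
The claim is clear for~$K_r$.
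For a member of $\Theta_{k,r}$, let $B_1,\dots,B_r$ be its anticomplete sets, and let the standard paths be $k$ paths through the hubs.
In either remaining case, let $X$ consist of one vertex from each~$B_i$.
Let $Y,Y'\subseteq X$ have the same size $s\le k$, and let $S$ be a set of fewer than $s$ vertices.
Some $B_i$ meeting $Y$ and some $B_j$ meeting $Y'$ avoid~$S$.
If $i\ne j$, then so does one of the $k$ standard paths between them.
So $S$ does not separate $Y$ from $Y'$, and $X$ is $k$-connected by Menger's Theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\textup{(ii)}]
In a member of $\Theta_{k,r}$, choose in $B_i$ a neighbor of each hub.
By minimality, $B_i$ is covered by shortest paths in $B_i$ from the first chosen vertex to the chosen vertices.
So each distance class from that vertex has size at most~$k$.
Taking two consecutive classes and the hubs as a bag gives a path decomposition with bags of size at most~$3k$.

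Next consider a clean linkage of $m$ paths.
Call a transversal $K$ \emph{good} if no edge joins a vertex before $K$ to a vertex after~$K$.
The initial transversal is good.
Given a good transversal $K$ other than the terminal one, form a digraph on the paths that continue after~$K$.
It has an arc from $P$ to $P'$ when the vertex of $K$ on $P$ has a neighbor on $P'$ after~$K$.
Take a strong component with no arc leaving it.
Every arc in it lies on a directed cycle, so by cleanness every neighbor that gives rise to such an arc immediately follows~$K$.
Advancing $K$ by one step on each path of this component thus gives a good transversal~$K'$.
The successive sets $K\cup K'$ form a path decomposition of the subgraph induced by the linkage.
It runs from the initial to the terminal vertices, and its bags have size at most~$2m$.

In a clean $(h,m,t)$-ladder, apply this to the rails in each panel in turn, and then to the returns.
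Add the ends of the link interiors of a panel to all bags of that panel.
Cover the edges of those interiors, in order, by repeating the first bag of the panel with two more vertices at a time.
Finally, add to every bag the hubs and the $t$ ends of the returns in~$S_0$.
The bags have size at most $2m+2(m+h-1)+2+h+t\le4k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\textup{(iii)}]
Complete graphs serve for~$K_r$.
The graphs $K_{k,n}$ serve for $\Theta_{k,r}$, as they have no triangle and no induced path of order four.

For the type $(h,m,t)$, take disjoint cliques $Q_0,\dots,Q_n$ in cyclic order, where $n$ is large, $|Q_0|=t$, and the other cliques have size~$m$.
Join consecutive cliques completely, and add $h$ universal vertices.
The resulting graph $G$ is $k$-connected, because a separating set must contain the universal vertices and two of the cliques.
The vertices in the cliques have degree less than~$3k$.
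So $G$ has no $K_r$, and the hubs of any listed induced subgraph are universal vertices.
Since $h<k$, this excludes $\Theta_{k,r}$.

Let $H$ be an induced clean $(h',m',t')$-ladder of length $r$ with $h'+m'+t'=k$.
Then $h'\le h$, and by (L5) every universal vertex in $H$ is a hub.
The clique $Q_0$ meets at most two of $B_1,\dots,B_r$, and these are consecutive.
So it avoids $B_{i-2}\cup\dots\cup B_{i+2}$ for some $i$ with $3\le i\le r-2$.
Let $v$ be a rail vertex in $B_i$, say $v\in Q_a$.
Then $Q_a\cap V(H)\subseteq B_{i-1}\cup B_i\cup B_{i+1}$.
The rail through $v$ is induced, so between $B_{i-2}$ and $B_{i+2}$ it passes through the cliques $Q_1,\dots,Q_n$ monotonically.
Hence $B_{i-2}$ and $B_{i+2}$ lie on opposite sides of $Q_a$, and every path of $H$ between them that avoids the hubs meets $Q_0\cup Q_a$.
The $m'$ standard paths along the rails avoid $Q_0$, and the $t'$ standard paths through the returns avoid~$Q_a$.
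Thus $m'\le m$ and $t'\le t$, which forces $(h',m',t')=(h,m,t)$.
\end{proof}

\section{The Optimal Bound for $2$-Connected Graphs}\label{sec:bound}

In this section, we prove Theorem~\ref{thm:bound}.
The only earlier tool that the proof uses is Remark~\ref{rem:min}.
If two distinct edges lie on a common cycle, then a smallest $2$-linkage from the ends of one to the ends of the other induces a clean ladder containing both.
Versions of this fact appear in \cite{ae} and~\cite{ge}.

\begin{remark}\label{rem:k2}
Theorem~\ref{thm:main} with $k=2$ implies Theorem~\ref{thm:ado}.
\end{remark}

Indeed, in a ladder of type $(0,2,0)$, the fact above applied to edges of the first and last links gives a clean ladder meeting every~$B_i$.
In type $(1,1,0)$, take the hub together with an induced path, avoiding the hub, between neighbors of it in $B_1$ and~$B_r$.
Type $(0,1,1)$ is a cycle.

The next lemma says that many short paths between two vertices force a clique or a member of $\Theta_{2,r}$.
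Qualitative statements of this kind are standard; see, for example,~\cite{lr}.
To obtain a bound linear in $R(r)$, we use the double count of K\H{o}v\'ari, S\'os, and Tur\'an~\cite{kst}.

\begin{lemma}\label{lem:short}
In a $(2,r)$-sparse graph, no two vertices are joined by $q=9r^5R(r)$ internally disjoint paths with lengths between $2$ and~$r$.
\end{lemma}

\begin{proof}
Suppose there are $q$ such paths.
By sparseness, no $r$ of their interiors are pairwise anticomplete.
By Tur\'an's Theorem, an interior touches on average at least $q/r-1\ge q/(2r)$ others.
So the subgraph $F$ induced by the interiors has $\nu\le qr$ vertices and average degree $d\ge q/(2r^2)\ge2$.
Any two vertices have fewer than $R(r)$ common neighbors, again by sparseness.
Counting paths of length two in $F$ gives $\nu\binom d2\le R(r)\binom\nu2$.
Hence
\[
\frac{q^2}{8r^4}\le\frac{d^2}{2}\le d(d-1)\le R(r)\nu\le R(r)qr,
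\]
and so $q\le8r^5R(r)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
For the upper bound, let $G$ be a $2$-connected $(2,r)$-sparse graph that conduces no clean ladder of order at least $r$, and let $q=9r^5R(r)$.
Let $\pi(\ell)$ be the largest number of paths of length $\ell$ between two vertices of $G$, so that $\pi(1)=1$.
Let $2\le\ell\le r$.
By Lemma~\ref{lem:short}, a maximal family of internally disjoint paths of length $\ell$ between two given vertices has fewer than $qr$ interior vertices.
Every path of length $\ell$ between the two vertices passes through one of these.
So
\[
\pi(\ell)\le qr\sum_{j=1}^{\ell-1}\pi(j)\pi(\ell-j),
\]
and by induction $\pi(\ell)\le(qr^2)^{\ell-1}$.

Fix an edge~$ab$.
For a vertex $v\notin\{a,b\}$, take a smallest $2$-linkage from $\{a,b\}$ to the ends of an edge incident with~$v$.
It induces a clean ladder, and so has at most $r-1$ vertices.
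Hence every vertex lies on an $ab$-path of length at most $r-2$, and
\[
|V(G)|\le r\sum_{\ell=1}^{r-2}\pi(\ell)\le r^2(qr^2)^{r-3}<(9r^7R(r))^r.
\]
Since $R(r)\le4^r$ by~\cite{es}, this bound is $2^{O(r^2)}$.

For the lower bound, let $s=\lfloor r/4\rfloor\ge3$.
By a theorem of Erd\H{o}s~\cite{erdos}, there is a graph $F$ of order $\lfloor2^{s/2}\rfloor\ge2^{(s-2)/2}$ that conduces neither $K_s$ nor~$\overline{K_s}$.
Take a rooted tree whose leaves all have depth $s-1$ and whose other vertices each have $|V(F)|$ children.
Obtain $T$ by placing a copy of $F$ on the children of each non-leaf vertex, and obtain $G$ from $T$ by adding a universal vertex~$z$.
Then $G$ is $2$-connected, and its order exceeds $2^{(s-2)^2/2}\ge2^{(r-11)^2/32}$.

Each block of $T$ is a copy of $F$ with a universal vertex added, so cliques of $G$ have size at most $s+1<r$.
A vertex other than $z$ has at most $2(s-1)<r$ pairwise nonadjacent neighbors, so $G$ conduces no member of $\Theta_{2,r}$.

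An induced path in a block of $T$ has at most $2(s-1)$ vertices.
An induced clean ladder that avoids $z$ lies in one block, and so has order at most $4(s-1)<r$.
Now consider an induced path of~$T$.
After a step from a vertex to its child, the path can only continue to descend.
So it consists of an ascending part, a part within one copy of $F$, and a descending part, and has at most $4(s-1)$ vertices.
In an induced clean ladder that contains $z$, the path through $z$ has at most three vertices, and the other path lies in~$T$.
Such a ladder has order at most $4s-1<r$.
Therefore $f_{\ref{thm:ado}}(r)>|V(G)|$, as required.
\end{proof}

\end{document}
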